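\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Symmetric square twists of $L$-functions on $\GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a cuspidal automorphic representation of $\GL(3)$ over $\Q$ with central character of finite order. We evaluate, with a power saving, the twisted first moment of the degree 9 central values $L(1/2,\Pi\times\sym f)$, where $f$ runs over the Hecke eigenforms of full level and large weight. It follows that infinitely many of these values are non-zero, that they determine $\Pi$ up to duality, and that their even moments have at least the order of magnitude predicted by random matrix theory. No assumption is made on the ramification, self-duality or temperedness of $\Pi$.
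\end{abstract}

\maketitle

\section{Introduction}

\subsection{Twisted moments in the weight aspect}

A basic question about a cusp form is whether it has a twist of a prescribed type whose $L$-function does not vanish at the centre. On $\GL(3)$ this is known for Dirichlet twists by work of Luo \cite{Lu}, and Chinta and Diaconu \cite{CD} showed that a self-dual form is even determined by the central values of its quadratic twists. Twists by the full cuspidal spectrum of $\SL_3(\Z)$ are accessible through the Kuznetsov formula, see for instance \cite{Pa}. Here we twist by a much thinner set of forms on $\GL(3)$, the symmetric square lifts $\sym f$, where $f$ belongs to the set $\mathcal{B}_k$ of normalized Hecke eigenforms in $S_k(\SL_2(\Z))$. There are about $K^2$ such forms of weight $k\asymp K$, while the convolution of $\sym f$ with a fixed form on $\GL(n)$ has analytic conductor about $K^{2n}$.

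For $n=1$ the first two twisted moments in this family were computed by Khan \cite{Kh}. For $n=2$ the first moment appears, through Watson's formula, in the work of Luo and Sarnak \cite{LS} on quantum variance. For $n=3$, Das and Khan \cite{DK} evaluated the third moment of $L(1/2,\sym f)$, which corresponds to a minimal Eisenstein series. For a cusp form on $\GL(3)$ we are not aware of an earlier asymptotic formula, or of a proof that infinitely many of the central values are non-zero. This paper provides both.

Throughout, $\Pi$ is a cuspidal automorphic representation of $\GL_3(\A_\Q)$ of conductor $N$ whose central character $\omega$ has finite order. We write
\[
L(s,\Pi)=\sum_{n}\frac{\lambda_\Pi(n)}{n^s}=\prod_p\prod_{i=1}^3\Big(1-\frac{\alpha_i(p)}{p^s}\Big)^{-1},
\]
where some of the $\alpha_i(p)$ vanish if $p\mid N$. All implied constants may depend on $\Pi$.

Two pieces of notation enter the main result, and both are made explicit in Subsection \ref{12}. First, the Dirichlet series can be rearranged as
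\begin{equation}\label{Dexp}
L(s,\Pi\times\sym f)=\sum_{\ell}D_\Pi(s,\ell)\lambda_f(\ell^2)
\end{equation}
with coefficients $D_\Pi(s,\ell)$ that are independent of $f$ and meromorphic in $\Re s>1/3$. Secondly, there is a functional equation with a gamma factor $\gamma_k(s)$ and a root number $\epsilon$. We put
\[
\epsilon_k=\epsilon\,\frac{\overline{\gamma_k(1/2)}}{\gamma_k(1/2)},\qquad
R_k(\Pi,\ell)=\res_{u=0}\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}\frac{D_\Pi(1/2+u,\ell)}{u}.
\]
Fix a smooth, non-negative, non-zero function $h$ supported in $[1,2]$, and let
\[
\langle F\rangle=\sum_{k\text{ even}}h\Big(\frac kK\Big)\sum_{f\in\mathcal{B}_k}w_fF(f),\qquad w_f=\frac{2\pi^2}{(k-1)L(1,\sym f)},
\]
so that $\langle 1\rangle\asymp K$. The parameter $K$ is always sufficiently large.

\begin{theorem}\label{thm1}
For $\ell\in\N$ with $\ell\le K^{1/4}$ and $\varepsilon>0$ we have
\begin{multline*}
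\big\langle \lambda_f(\ell^2)L(1/2,\Pi\times\sym f)\big\rangle\\
=\sum_{k\text{ \rm even}}h\Big(\frac kK\Big)\big(R_k(\Pi,\ell)+\epsilon_k\overline{R_k(\Pi,\ell)}\big)+O_{h,\varepsilon}\big(\ell^{9/2}K^{1/2+\varepsilon}\big).
\end{multline*}
If $\Pi$ is not self-dual, then $R_k(\Pi,\ell)=D_\Pi(1/2,\ell)$. If $\Pi$ is self-dual, then $\epsilon_k=1$.
\end{theorem}

For example, let $\Pi$ have level one. If it is not self-dual, then
\[
R_k(\Pi,1)=\frac{\zeta(3/2)}{\zeta(3)}L(1,\Pi,\sym),
\]
and otherwise $L(1,\Pi,\sym)$ has to be replaced by
\[
\tfrac32\res_{s=1}L(s,\Pi,\sym)\log k+O(1).
\]

In the first case we cannot rule out that the two main terms cancel for $\ell=1$. The freedom to vary $\ell$ removes this obstacle.

\begin{cor}\label{cor2}
There are $\gg_\varepsilon K^{1/2-\varepsilon}$ eigenforms $f$ of weight $K\le k\le 2K$ such that $L(1/2,\Pi\times\sym f)\neq 0$.
\end{cor}

In fact, different representations give linearly independent sequences of central values. The only exception is the contragredient $\tilde\Pi$, whose values differ from those of $\Pi$ by the factor $\epsilon_k$.

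\begin{cor}\label{cor3}
Let $\Pi_1,\ldots,\Pi_r$ be as above, with $\Pi_i\not\cong\Pi_j,\tilde\Pi_j$ for $i\neq j$. For $K$ sufficiently large, the $r$ functions $f\mapsto L(1/2,\Pi_i\times\sym f)$ on $\bigcup_{K\le k\le 2K}\mathcal{B}_k$ are linearly independent over $\C$. In particular, the central values $L(1/2,\Pi\times\sym f)$ determine the set $\{\Pi,\tilde\Pi\}$.
\end{cor}

Finally, the method of Rudnick and Soundararajan \cite{RS} turns Theorem \ref{thm1} into lower bounds for higher moments. The exponents are those of a unitary and a symplectic ensemble, respectively.

\begin{cor}\label{cor4}
For every fixed $r\in\N$ we have
\[
\big\langle |L(1/2,\Pi\times\sym f)|^{2r}\big\rangle\gg_{h,r}
\begin{cases}K(\log K)^{r^2},&\Pi\not\cong\tilde\Pi,\\ K(\log K)^{r(2r+1)},&\Pi\cong\tilde\Pi.\end{cases}
\]
\end{cor}

The outline of the proof of Theorem \ref{thm1} is that of \cite{Kh,DK}: we apply the Petersson formula, average the Bessel functions over the weight, and dualize. For a cusp form the $L$-function does not factor, and the Ramanujan conjecture is not available. The next two subsections state the results that we use in their place. The argument does not extend to $\GL(4)$, where the dual sum is as long as the original one.

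\subsection{The Dirichlet series}\label{12}

We use the bound
\begin{equation}\label{KS}
|\alpha_i(p)|\le p^{5/14}
\end{equation}
at all primes, together with its analogue at infinity \cite{KS,BB}. Let $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

\begin{lemma}\label{FE}
There are $\mu_1,\mu_2,\mu_3,\epsilon\in\C$ with $|\epsilon|=1$, depending only on $\Pi$, with the following property. Put
\[
\gamma_k(s)=N^{3s/2}L(s,\Pi_\infty\otimes\sgn)\prod_{i=1}^3\Gamma_\C(s+k+\mu_i).
\]
For $k$ sufficiently large and $f\in\mathcal{B}_k$, the function $\Lambda(s)=\gamma_k(s)L(s,\Pi\times\sym f)$ is entire, bounded in vertical strips, and satisfies $\Lambda(s)=\epsilon\overline{\Lambda(1-\bar s)}$.
\end{lemma}

The usual Rankin--Selberg series involves coefficients with two indices. We prefer an expansion in which the long variable carries the plain coefficient $\lambda_\Pi(n)$ and is free of coprimality conditions. Let $e_j=e_j(p)$ be the $j$-th elementary symmetric polynomial in $\alpha_1(p),\alpha_2(p),\alpha_3(p)$. Thus $|e_3|=1$ for $p\nmid N$ and $e_3=0$ for $p\mid N$. Put
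\[
\mathcal{L}(s)=\prod_p\mathcal{L}_p(s),\qquad \mathcal{L}_p(s)=\prod_{1\le i\le j\le 3}\Big(1-\frac{\alpha_i(p)\alpha_j(p)}{p^s}\Big)^{-1}.
\]
This agrees with $L(s,\Pi,\sym)$ except possibly at the primes dividing $N$. Define a multiplicative function $b(d,m)$ of two variables by
\begin{equation}\label{defb}
\sum_{i,j\ge0}b(p^i,p^j)Y^iT^j=\frac{(1+e_3Y^3)(1-e_3Y^3T^2)+(e_2Y^2-e_1e_3Y^4)T}{\prod_{i\le j}(1-\alpha_i(p)\alpha_j(p)Y^2)}.
\end{equation}

\begin{prop}\label{prop1}
For $\Re s\ge2$ we have
\begin{equation}\label{series}
L(s,\Pi\times\sym f)=\sum_{d,m,n}\frac{b(d,m)\lambda_\Pi(n)\lambda_f(m^2n^2)}{(dn)^s}.
\end{equation}
The function $b(d,m)$ is supported on $m\mid d$ and satisfies
\begin{equation}\label{bsum}
\sum_{d,m}|b(d,m)|m^{7/2}d^{-3}<\infty.
\end{equation}
Moreover, \eqref{Dexp} holds with $D_\Pi(s,\ell)=\mathcal{L}(2s)\ell^{-s}\prod_pD_p(s,v_p(\ell))$, where
\[
D_p(s,j)=\Big(1+\frac{e_3}{p^{3s}}\Big)\Big(\lambda_\Pi(p^j)-\frac{e_3}{p^s}\lambda_\Pi(p^{j-2})\Big)+\Big(\frac{e_2}{p^s}-\frac{e_1e_3}{p^{3s}}\Big)\lambda_\Pi(p^{j-1})
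\]
and $\lambda_\Pi(p^j)=0$ for $j<0$.
\end{prop}

The main term is therefore governed by the symmetric square $L$-function of $\Pi$. We collect the known facts about it that we need.

\begin{lemma}\label{sym2}
There is a finite set $S$ of primes such that $\mathcal{L}^S(s)=\prod_{p\notin S}\mathcal{L}_p(s)$ is holomorphic in $\Re s>0$, except for a simple pole at $s=1$ which occurs if and only if $\Pi\cong\tilde\Pi$. It has polynomial growth in vertical strips and does not vanish at $s=1$.
\end{lemma}

\subsection{Kloosterman sums against $\GL(3)$ coefficients}\label{13}

The off-diagonal term of the Petersson formula is controlled by the following estimate.

\begin{prop}\label{prop2}
Let $c,\ell,m\in\N$ and $X\ge1/2$, and let $W$ be a smooth function supported in $[1,2]$. Let $c_2$ be the product of those prime powers $p^\nu\parallel c$ for which $\nu\ge2$ or $p\mid 2N\ell m$. Then
\[
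\sum_n\frac{\lambda_\Pi(n)}{\sqrt n}S(m^2n^2,\ell^2;c)\,e\Big(\pm\frac{2\ell mn}{c}\Big)W\Big(\frac nX\Big)\ll \ell\,(cc_2)^{1/2}\,\frac{c^{3+\varepsilon}}{X}.
\]
The implied constant depends only on $\Pi$, $\varepsilon$ and bounds for finitely many derivatives of $W$.
\end{prop}

\textbf{Remark.} The critical case is $X\asymp K^3$, $c\asymp K$ and $\ell,m,c_2\asymp 1$, where the bound is $c^{1/2+\varepsilon}$. Opening the Kloosterman sum, applying the classical Voronoi formula and using Weil's bound term by term would lose a factor $c^{1/2}$ and just fail to give an asymptotic formula. We gain this factor because the Mellin transform of the summand contains the cube of a Gauss sum, which cancels against the root number of a character twist of $\Pi$.

\section{Local computations I: the Dirichlet series}

This section contains the proofs of the statements in Subsection \ref{12}.

\medskip

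\textbf{Proof} of Lemma \ref{FE}. The lift $\sym f$ is cuspidal on $\GL(3)$ by \cite{GJ}, and for large $k$ its archimedean component is not a twist of $\tilde\Pi_\infty$. Hence the completed Rankin--Selberg $L$-function is entire, is bounded in vertical strips and satisfies the usual functional equation, see \cite{Co}. It remains to compute the local factors.

At a prime $p$ the lift is unramified with trivial central character, so the local $\epsilon$-factor of the convolution is $\epsilon(s,\Pi_p,\psi_p)^3$. Thus the conductor is $N^3$, and the finite part of the root number does not depend on $f$.

At infinity, $\sym f$ has parameter $\sgn\oplus\mathrm{Ind}_{\C^\times}^{W_\R}(z/|z|)^{2k-2}$. The restriction to $\C^\times$ of the parameter of $\Pi_\infty$ is a sum of three characters $(z/|z|)^{l_i}(z\bar z)^{t_i}$. So the parameter of the convolution is the sum of the parameter of $\Pi_\infty\otimes\sgn$ and the three representations induced from $(z/|z|)^{2k-2+l_i}(z\bar z)^{t_i}$. For large $k$ the latter have $L$-factors $\Gamma_\C(s+k-1+l_i/2+t_i)$ and $\epsilon$-factors $i^{2k-1+l_i}$, and these $\epsilon$-factors are independent of the even integer $k$. \qed

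\medskip

\textbf{Proof} of Proposition \ref{prop1}. Fix $p$, let $z,1,z^{-1}$ be the Satake parameters of $\sym f$, and put $x_i=\alpha_i(p)p^{-s}$ and $w=z+z^{-1}$. Then $\lambda_f(p^{2j})=U_j(z):=z^{-j}+\ldots+z^j$, and
\[
\frac1{1-xw+x^2}=\frac1{1+x}\sum_{j\ge0}U_j(z)x^j.
\]
The Euler factor of $L(s,\Pi\times\sym f)$ at $p$ is $\prod_i(1-x_i)^{-1}(1-x_iw+x_i^2)^{-1}$, also for $p\mid N$. By continuity we may assume that the $x_i$ are distinct and non-zero. Partial fractions in $w$ give
\[
\prod_{i=1}^3\frac1{1-x_iw+x_i^2}=\sum_{i=1}^3\frac{1}{1-x_iw+x_i^2}\prod_{a\neq i}\frac{x_i}{(x_i-x_a)(1-x_ix_a)}.
\]
Hence the coefficient of $U_j(z)$ in the Euler factor equals
\begin{equation}\label{coeff}
\mathcal{L}_p(2s)\sum_{i=1}^3\frac{x_i^{j+2}(1+x_a)(1+x_b)(1-x_ax_b)}{(x_i-x_a)(x_i-x_b)},
\end{equation}
where $\{i,a,b\}=\{1,2,3\}$. Let $E_j=e_jp^{-js}$. From
\[
x_ax_b=\frac{E_3}{x_i},\qquad x_a+x_b=E_1-x_i=\frac{E_2}{x_i}-\frac{E_3}{x_i^2}
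\]
we obtain
\[
(1+x_a)(1+x_b)(1-x_ax_b)=(1+E_3)\Big(1-\frac{E_3}{x_i^2}\Big)+\frac{E_2-E_1E_3}{x_i}.
\]
We also have
\[
\sum_{i=1}^3\frac{x_i^{j+2}}{(x_i-x_a)(x_i-x_b)}=\frac{\lambda_\Pi(p^j)}{p^{js}}\qquad(j\ge-2).
\]
Therefore \eqref{coeff} equals $\mathcal{L}_p(2s)p^{-js}D_p(s,j)$. This proves \eqref{Dexp}, and comparison with \eqref{defb} gives \eqref{series}.

The support condition is visible in \eqref{defb}. By \eqref{KS}, the $p$-th Euler factor of the sum in \eqref{bsum} is $1+O(p^{5/7-5/2})$. \qed

\medskip

\textbf{Proof} of Lemma \ref{sym2}. If $S$ is a sufficiently large finite set containing the primes dividing $2N$, then $\mathcal{L}^S(s)$ has no poles outside $\{0,1\}$ by \cite[Theorem 7]{Ba}, see also \cite{PPS,Ta}. We have
\[
\mathcal{L}^S(s)=\frac{L^S(s,\Pi\times\Pi)}{L^S(s,\tilde\Pi\otimes\omega)}.
\]
The assertions about $s=1$ follow from the corresponding properties of the numerator and the denominator \cite{Co}. For a suitable $a\in\N$, the entire function $s^a(s-1)\mathcal{L}^S(s)$ is a quotient of entire functions of finite order, so it has finite order. It grows polynomially on $\Re s=2$, and by the two functional equations also on vertical lines far to the left. The Phragm\'en--Lindel\"of principle completes the proof. \qed

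\section{Local computations II: Voronoi summation}

In this section we prove Proposition \ref{prop2}. We use the adelic form of the Voronoi formula (cf.\ \cite{IT}), in which the primes dividing both $c$ and $N$ need no special treatment.

\subsection{The summation formula}

For a prime $p$ write $\nu=v_p(c)$. By the Chinese remainder theorem,
\[
S(m^2n^2,\ell^2;c)e\Big(\pm\frac{2\ell mn}c\Big)=\prod_p\kappa_p(n),\qquad
\kappa_p(y)=\sum_{x\in(\Z/p^\nu\Z)^\times}e\Big(\frac{u_p\bar x(myx\pm\ell)^2}{p^\nu}\Big),
\]
where $u_p$ is the inverse of $c/p^\nu$ modulo $p^\nu$. We regard $\kappa_p$ as a function on $\Z_p$, equal to $1$ if $\nu=0$. Define functions $\phi_v$ on $\Q_v^\times$ by $\phi_\infty(y)=W(y/X)$ and
\[
\phi_p(y)=\begin{cases}\lambda_\Pi(p^j)p^{-j/2}\kappa_p(y),&j=v_p(y)\ge0,\\0,&v_p(y)<0.\end{cases}
\]
The sum in Proposition \ref{prop2} is then $\sum_{\xi\in\Q^\times}\prod_v\phi_v(\xi)$.

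Let $\widehat\phi(\chi)=\int_{\Q_v^\times}\phi(y)\chi(y)\,d^\times y$, where $\Z_p^\times$ has volume $1$. Let $\psi$ be the standard character of $\A/\Q$, so that $\psi_p(a/p)=e(-a/p)$ for $a\in\Z$. We define the dual function $\phi_v^*$ by
\begin{equation}\label{dual}
\widehat{\phi_v^*}(\chi^{-1})=\gamma(1/2,\Pi_v\otimes\chi,\psi_v)\,\widehat{\phi_v}(\chi)
\end{equation}
for all unitary characters $\chi$ of $\Q_v^\times$. The local $\gamma$-factor in \eqref{dual} has modulus $1$, because $\Pi_v$ is unitary and generic. For $p\nmid cN$ we have $\phi_p^*=\overline{\phi_p}$.

We claim that
\begin{equation}\label{voronoi}
\sum_{\xi\in\Q^\times}\prod_v\phi_v(\xi)=\sum_{\xi\in\Q^\times}\prod_v\phi_v^*(\xi).
\end{equation}
Indeed, let $\chi$ be an id\`ele class character of finite order. The product $\prod_v\widehat{\phi_v}(\chi_v|\cdot|_v^s)$ converges absolutely for $\Re s>1$, and it vanishes unless the conductor of $\chi$ divides $c$. It equals $L(1/2+s,\Pi\otimes\chi)$ times a Dirichlet polynomial times the Mellin transform of $\phi_\infty$. It is therefore entire and decays rapidly in vertical strips. By \eqref{dual} and the functional equation of $L(s,\Pi\otimes\chi)$, it equals $\prod_v\widehat{\phi_v^*}(\chi_v^{-1}|\cdot|_v^{-s})$ for $\Re s<-1$. Mellin inversion on $\A^\times/\Q^\times$ gives \eqref{voronoi}.

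\subsection{Bounds for the dual functions}

\begin{lemma}\label{local}
Let $p$ be a prime and $\nu=v_p(c)$.

{\rm (a)} We have $\phi_p^*(y)=0$ unless $v_p(y)\ge-3\nu-4v_p(N)$.

{\rm (b)} We have $\phi_p^*(y)\ll(\nu+1)p^{\nu}(\ell^2,p^\nu)^{1/2}$.

{\rm (c)} If $\nu=1$ and $p\nmid 2N\ell m$, then $\phi_p^*(y)\ll p^{1/2}$.

{\rm (d)} We have $\phi_\infty^*(y)\ll(1+X|y|)^{-2}$.

\noindent The implied constants in {\rm (b)} and {\rm (c)} are absolute.
\end{lemma}

\textbf{Proof.} (a) Let $\chi$ be a unitary character of conductor exponent $a(\chi)$, and put $t=p^{-s}$. By \eqref{dual},
\[
\sum_{j\in\Z}t^{-j}\int_{v_p(y)=j}\phi_p^*(y)\chi^{-1}(y)\,d^\times y
\]
is a constant multiple of
\[
t^{a(\Pi_p\otimes\chi)}\cdot\frac{\widehat{\phi_p}(\chi|\cdot|^s)}{L(1/2+s,\Pi_p\otimes\chi)}\cdot L(1/2-s,\tilde\Pi_p\otimes\chi^{-1}).
\]
The last factor is a power series in $t^{-1}$ which converges on $|t|=1$. It suffices to show that the product of the first two factors is a polynomial in $t$ of degree at most $3\nu+4v_p(N)$. By \cite{BH} we have $a(\Pi_p\otimes\chi)\le v_p(N)+3a(\chi)$.

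If $a(\chi)=0$, then $\widehat{\phi_p}(\chi|\cdot|^s)$ is the sum of $\kappa_p(0)L(1/2+s,\Pi_p\otimes\chi)$ and a polynomial of degree less than $\nu$. So the middle factor is $1$ for $\nu=0$, and it has degree at most $\nu+2\le3\nu$ for $\nu\ge1$.

If $a(\chi)\ge1$, we note that for $j\le\nu$ the value $\kappa_p(p^jy)$ depends only on $y$ modulo $p^{\nu-j}$. Hence $\widehat{\phi_p}(\chi|\cdot|^s)$ vanishes for $a(\chi)>\nu$, and otherwise it is a polynomial of degree at most $\nu-a(\chi)$. The inverse $L$-factor has degree at most $3$, and it equals $1$ if $p\nmid N$. The total degree is at most $\nu+2a(\chi)+4v_p(N)$, as required.

\smallskip

(b) Like $\phi_p$, the function $\phi_p^*$ is invariant under the group of units congruent to $1$ modulo $p^\nu$, which has volume at least $p^{-\nu}$. By Plancherel's formula and \eqref{KS},
\[
p^{-\nu}|\phi_p^*(y)|^2\le\|\phi_p^*\|_2^2=\|\phi_p\|_2^2\le\|\kappa_p\|_\infty^2\sum_{j\ge0}\frac{|\lambda_\Pi(p^j)|^2}{p^j}\ll\|\kappa_p\|_\infty^2.
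\]
Weil's bound gives $\|\kappa_p\|_\infty\le(\nu+1)p^{\nu/2}(\ell^2,p^\nu)^{1/2}$.

\smallskip

(c) Put $w=\pm u_p\ell m$. We have $\kappa_p(y)=-1$ for $y\in p\Z_p$. For $y\in\Z_p^\times$ the substitution $x\mapsto\pm\ell\,\overline{my}\,x$ gives
\[
\kappa_p(y)=\sum_{x\in\mathbb{F}_p^\times}e\Big(\frac{wy(x+1)^2\bar x}{p}\Big).
\]
In particular $\sum_{y\in\mathbb{F}_p^\times}\kappa_p(y)=1$. Thus $\widehat{\phi_p}(\chi)\ll1$ for unramified unitary $\chi$, and these characters contribute $O(1)$ to $\phi_p^*(y)$.

Now let $a(\chi)=1$, and write $g(\chi)=\sum_{a\in\mathbb{F}_p^\times}\chi(a)e(a/p)$, so that $g(1)=-1$. Evaluating a Jacobi sum and using $g(\chi)g(\bar\chi)=\chi(-1)p$, we find
\[
(p-1)\widehat{\phi_p}(\chi)=\bar\chi(w)g(\chi)\sum_{x\neq0,-1}\chi(x)\bar\chi^2(x+1)=\bar\chi(w)\frac{g(\chi)^3g(\bar\chi^2)}{p}.
\]
This also holds when $\chi$ is quadratic on $\mathbb{F}_p^\times$. On the other hand,
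\[
\gamma(1/2,\Pi_p\otimes\chi,\psi_p)=e_3(p)\Big(\frac{\chi(-p)g(\bar\chi)}{\sqrt p}\Big)^3.
\]
The cubes cancel, and we are left with
\[
\widehat{\phi_p^*}(\chi^{-1})=e_3(p)\,\chi\Big(\frac{p^3}{w}\Big)\frac{\sqrt p}{p-1}\,g(\bar\chi^2).
\]
By Fourier inversion the ramified characters contribute to $\phi_p^*(y)$ only if $y'=p^3y/w$ is a unit. In that case their contribution is
\[
e_3(p)\frac{\sqrt p}{p-1}\sum_{\substack{\chi\ (\mathrm{mod}\ p)\\\chi\neq1}}\chi(y')g(\bar\chi^2)
=e_3(p)\sqrt p\,\Big(\sum_{a^2\equiv y'\ (\mathrm{mod}\ p)}e\Big(\frac ap\Big)+\frac1{p-1}\Big),
\]
which has modulus at most $3\sqrt p$.

\smallskip

(d) With $\widetilde W$ the Mellin transform of $W$, we have
\[
\phi_\infty^*(y)=\frac12\sum_{\delta=0,1}\sgn(y)^\delta\int_{(0)}\gamma(1/2+s,\Pi_\infty\otimes\sgn^\delta,\psi_\infty)\widetilde W(s)(X|y|)^s\frac{ds}{2\pi i}.
\]
The $\gamma$-factor is holomorphic and of polynomial growth in $-2\le\Re s\le0$. We estimate trivially on the lines $\Re s=0$ and $\Re s=-2$. \qed

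\medskip

\textbf{Proof} of Proposition \ref{prop2}. By Lemma \ref{local}(a), the right hand side of \eqref{voronoi} is supported on $\xi=n/(N^4c^3)$ with $n\in\Z\setminus\{0\}$. For such $\xi$ we have $\phi_p^*(\xi)=1$ unless $p\mid cNn$. We use part (c) at the primes dividing $c/c_2$, part (b) at the remaining primes dividing $cNn$, and part (d) at infinity. This bounds the sum by
\[
\ll\ell\,c_2\Big(\frac c{c_2}\Big)^{1/2}\sum_{n\ge1}(cn)^\varepsilon\Big(1+\frac{Xn}{c^3}\Big)^{-2}\ll\ell\,(cc_2)^{1/2}c^\varepsilon\Big(\frac{c^3}X\Big)^{1+\varepsilon}.
\]
The proposition follows after renaming $\varepsilon$. \qed

\section{The Petersson formula}

For even $k\ge 12$ and $a,b\in\N$ we have \cite[Theorem 3.6]{Iw}
\begin{equation}\label{pet}
\sum_{f\in\mathcal{B}_k}w_f\lambda_f(a)\lambda_f(b)=\delta_{a=b}+2\pi i^k\sum_{c\ge1}\frac{S(a,b;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{ab}}c\Big).
\end{equation}
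For small arguments we use
\begin{equation}\label{Jsmall}
|J_{k-1}(x)|\le\frac{(x/2)^{k-1}}{(k-1)!}.
\end{equation}
For larger arguments we need the following variant of \cite[Lemma 5.8]{Iw}, with an arbitrarily small error term.

\begin{lemma}\label{bessel}
Let $g$ be a smooth function supported in $[K,2K]$ with $g^{(j)}\ll_jK^{-j}$, and let $A>0$. For $1\le x\le K^{7/2}$ we have
\[
\sum_{k\text{ \rm even}}i^kg(k)J_{k-1}(x)=\frac K{\sqrt x}\sum_\pm e^{\pm ix}F_\pm(x)+O_A(K^{-A}),
\]
where
\[
x^jF_\pm^{(j)}(x)\ll_{A,A',j}(1+K^2/x)^{-A'}
\]
for all $j,A'\ge0$. If $g$ depends smoothly on a parameter $y$ and all $(y\partial_y)^ig$ satisfy the hypothesis, then all $(y\partial_y)^iF_\pm$ satisfy these bounds.
\end{lemma}

\textbf{Proof.} The integral $-\int_0^1\sin(x\cos2\pi t)e(-nt)\,dt$ equals $i^{n+1}J_n(x)$ for odd $n$ and vanishes for even $n$. Put $g_1(v)=g(v+1)$, and let $\hat g_1$ be its Fourier transform. By Poisson summation, the sum in the lemma equals
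\[
-\int_\R\hat g_1(t)\sin(x\cos2\pi t)\,dt=\sum_\pm\pm\frac i2e^{\pm ix}\int_\R\hat g_1(t)e^{\pm ix(\cos2\pi t-1)}dt.
\]
Since $\hat g_1(t)\ll_jK(1+K|t|)^{-j}$, we may restrict to $|t|\le K^{-9/10}$, where $xt^4\le K^{-1/10}$. By Taylor's theorem we can then replace $e^{\pm ix(\cos2\pi t-1)}$, with an admissible error, by a finite linear combination of terms $x^at^be^{\mp2\pi^2ixt^2}$ with $b\ge4a$. We extend the integration to $\R$ again. The Fresnel integral gives
\[
\int_\R\hat g_1(t)t^be^{\mp2\pi^2ixt^2}dt=\frac{e^{\mp\pi i/4}}{(2\pi i)^b\sqrt{2\pi x}}\int_0^\infty g_1^{(b)}(v)e^{\pm iv^2/(2x)}dv.
\]
After the substitution $v=K\sqrt{2v'}$, the last integral has the form $K^{1-b}\Phi(K^2/x)$, where $\Phi$ lies in a bounded subset of the Schwartz space. Since $x^aK^{-b}\le1$, this proves the bounds for $F_\pm$. The last assertion holds because $F_\pm$ depends linearly on $g$. \qed

\section{Proof of Theorem \ref{thm1}}

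In this section a quantity is called negligible if it is $O_A(K^{-A})$ for every $A$. The value of $\varepsilon$ may change from line to line.

\subsection{An approximate functional equation}

Lemma \ref{sym2} gives no information on the Euler factors $\mathcal{L}_p(s)$ with $p\in S$, and by \eqref{KS} these might have poles with real part as large as $5/7$. As in Blomer and Comtat \cite{BC}, we build factors into the approximate functional equation that cancel such poles. Let $Q(u)$ be the monic polynomial whose zeros, counted with multiplicity, are the poles of $L(1/2+u,\Pi_\infty\otimes\sgn)$ in $\Re u\ge-1/2$. Put
\[
P(u)=Q(u)\prod_{p\in S}\mathcal{L}_p(1+2u)^{-1}.
\]
We have $P(0)\neq0$ by \eqref{KS} and its archimedean analogue. Call a function $G$ \emph{admissible} if $G/P$ is entire and $O(e^{-|u|^2/2})$ in every vertical strip. For such $G$ and $f\in\mathcal{B}_k$ let
\[
I_G(f)=\int_{(2)}\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}L(1/2+u,\Pi\times\sym f)\frac{G(u)}u\frac{du}{2\pi i}.
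\]
The function
\[
G_0(u)=e^{u^2}\frac{P(u)P(-u)\overline{P(\bar u)P(-\bar u)}}{|P(0)|^4}
\]
is admissible, even and real on the real axis, and $G_0(0)=1$. Shifting the contour to $\Re u=-2$ and applying Lemma \ref{FE}, we obtain
\begin{equation}\label{afe}
L(1/2,\Pi\times\sym f)=I_{G_0}(f)+\epsilon_k\overline{I_{G_0}(f)}.
\end{equation}
Theorem \ref{thm1} will follow from the next statement.

\begin{prop}\label{prop3}
Let $G$ be admissible, let $g$ be as in Lemma \ref{bessel}, and let $\ell\le K^{1/4}$. Then
\begin{multline*}
\sum_{k\text{ \rm even}}g(k)\sum_{f\in\mathcal{B}_k}w_f\lambda_f(\ell^2)I_G(f)\\
=\sum_{k\text{ \rm even}}g(k)\res_{u=0}\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}D_\Pi(1/2+u,\ell)\frac{G(u)}u+O\big(\ell^{9/2}K^{1/2+\varepsilon}\big).
\end{multline*}
\end{prop}

To prove it, we insert \eqref{series} and get
\[
I_G(f)=\sum_{d,m,n}\frac{b(d,m)\lambda_\Pi(n)\lambda_f(m^2n^2)}{\sqrt{dn}}V(dn,k),
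\]
where
\[
V(y,k)=\int_{(2)}\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}y^{-u}\frac{G(u)}u\frac{du}{2\pi i}.
\]
The function $\gamma_k$ also makes sense for complex $k$. If $k$ is within distance $K/2$ of $[K,2K]$ and $u$ lies in a fixed vertical strip in $\Re u\ge-1/2$, then Stirling's formula gives
\begin{equation}\label{stirling}
Q(u)\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}\ll K^{3\Re u}e^{O(|u|)}.
\end{equation}
Together with Cauchy's formula in $k$, this shows that
\begin{equation}\label{Vbound}
(y\partial_y)^i(k\partial_k)^jV(y,k)\ll_{i,j,A}(K^3/y)^A
\end{equation}
for $k\in[K,2K]$, $i,j\ge0$ and every $A>0$. We now apply \eqref{pet} with $a=m^2n^2$ and $b=\ell^2$, and we treat the two resulting terms in turn.

\subsection{The diagonal term}

The terms with $mn=\ell$ contribute
\[
\sum_{k\text{ even}}g(k)\int_{(2)}\frac{\gamma_k(1/2+u)}{\gamma_k(1/2)}D_\Pi(1/2+u,\ell)\frac{G(u)}u\frac{du}{2\pi i}.
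\]
Since $D_p(s,0)=1+e_3p^{-3s}$, the function $\ell^{-s}\prod_pD_p(s,v_p(\ell))$ is holomorphic in $\Re s\ge1/3+\varepsilon$, and by \eqref{KS} it is $O(\ell)$ there. By Lemma \ref{sym2} and the admissibility of $G$, the only possible pole of the integrand in $\Re u\ge-1/6+\varepsilon$ is at $u=0$. We move the contour to $\Re u=-1/6+\varepsilon$. The residue is the main term of Proposition \ref{prop3}, and by \eqref{stirling} the remaining integral contributes $O(\ell K^{1/2+\varepsilon})$.

\subsection{The off-diagonal term}

By a smooth partition of unity we split the $n$-sum into ranges $X\le n\le2X$, where $X\ge1/2$ runs over powers of $\sqrt2$. By Deligne's bound the off-diagonal term in \eqref{pet} is $O((ab)^\varepsilon)$. Hence \eqref{Vbound} allows us to assume, with a negligible error, that
\begin{equation}\label{Xrange}
dX\le K^{3+\varepsilon}.
\end{equation}
For each of the $O(\log K)$ remaining values of $X$ we have to bound
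\begin{multline*}
\mathcal{O}(X)=\sum_{d,m}\frac{b(d,m)}{\sqrt d}\sum_c\sum_n\frac{\lambda_\Pi(n)}{\sqrt n}W_0\Big(\frac nX\Big)\frac{S(m^2n^2,\ell^2;c)}c\\
\times\sum_{k\text{ even}}i^kg(k)V(dn,k)J_{k-1}(x),
\end{multline*}
where $x=4\pi\ell mn/c$, the variable $d$ is subject to \eqref{Xrange}, and $W_0$ is a fixed smooth function supported in $[1,2]$.

Since $m\mid d$ and $\ell\le K^{1/4}$, we have $x\le K^{7/2}$. The terms with $x<1$ are negligible by \eqref{Jsmall}. To the other terms we apply Lemma \ref{bessel} with the weight $K^{-\varepsilon}g(k)V(y,k)$ and the parameter $y=dn$, as we may by \eqref{Vbound}. The decay of $F_\pm$ shows that only the moduli
\[
c\le C:=\ell mXK^{-2+\varepsilon}
\]
make a non-negligible contribution. For these, the product of $W_0(n/X)$ and the $k$-sum equals, up to an error $O(K^{-A})$ with $A$ as large as we please,
\[
K^{1+\varepsilon}\Big(\frac c{\ell mX}\Big)^{1/2}\sum_\pm e\Big(\pm\frac{2\ell mn}c\Big)W_\pm\Big(\frac nX\Big).
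\]
Here the functions $W_\pm$ are supported in $[1,2]$ and satisfy $W_\pm^{(j)}\ll_j1$, uniformly in all parameters. Proposition \ref{prop2} now gives
\[
\mathcal{O}(X)\ll1+K^{1+\varepsilon}\sum_{d,m}\frac{|b(d,m)|\,\ell^{1/2}}{(dm)^{1/2}X^{3/2}}\sum_{c\le C}c^3c_2^{1/2}.
\]
Each $c_2$ is the product of a squarefull number and a squarefree divisor of $2N\ell m$. Therefore
\[
\sum_{c\le C}c_2^{1/2}\le C\sum_{c_2\le C}c_2^{-1/2}\ll CK^\varepsilon.
\]
Inserting the value of $C$, and then using \eqref{Xrange} and \eqref{bsum}, we obtain
\begin{align*}
\mathcal{O}(X)&\ll1+\ell^{9/2}K^{-7+\varepsilon}\sum_{d,m}\frac{|b(d,m)|m^{7/2}X^{5/2}}{d^{1/2}}\\
&\ll1+\ell^{9/2}K^{1/2+\varepsilon}\sum_{d,m}\frac{|b(d,m)|m^{7/2}}{d^3}\ll\ell^{9/2}K^{1/2+\varepsilon}.
\end{align*}
This proves Proposition \ref{prop3}. \qed

\subsection{Conclusion}

By Stirling's formula, $\overline{\epsilon_k}$ extends to a bounded holomorphic function of $k$ within distance $K/2$ of $[K,2K]$. So both $h(k/K)$ and $h(k/K)\overline{\epsilon_k}$ are allowed as weights $g$ in Proposition \ref{prop3}. We apply the proposition with $G=G_0$ to both weights, conjugate the second formula, and add the results according to \eqref{afe}. The pole at $u=0$ is at most double and $G_0(u)=1+O(u^2)$, so the residue equals $R_k(\Pi,\ell)$. This gives the asymptotic formula. If $\Pi\not\cong\tilde\Pi$, then $D_\Pi(s,\ell)$ is holomorphic at $s=1/2$, and $R_k(\Pi,\ell)=D_\Pi(1/2,\ell)$.

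Finally let $\Pi\cong\tilde\Pi$. Then $\gamma_k(1/2)$ is real and $\epsilon_k=\epsilon=\pm1$. That the sign is $+1$ is an instance of the general theory of orthogonal root numbers, but it also follows from what we have proved. Suppose that $\epsilon=-1$, and take $G(u)=uG_0(u)$. Then $\Lambda(1/2+u)G_0(u)$ is entire and odd, so moving the contour to $\Re u=0$ shows that $I_G(f)=0$ for all $f$. On the other hand, for $\ell=1$ the residue in Proposition \ref{prop3} equals
\[
\frac12\res_{s=1}\mathcal{L}(s)\prod_p\Big(1+\frac{e_3(p)}{p^{3/2}}\Big),
\]
which is non-zero and independent of $k$. With $g(k)=h(k/K)$ we get $K\ll K^{1/2+\varepsilon}$, a contradiction. Theorem \ref{thm1} is proved. \qed

\section{Proof of the corollaries}

As in \cite{RS}, we correlate the central value with products of short Dirichlet polynomials. Since the coefficients are not positive, we evaluate the main terms by contour integration.

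\subsection{An Euler product}

Equip $\prod_p\SO(3)$ with its Haar probability measure, and denote the expectation by $\mathbb{E}$. For $Z=(Z_p)$ let $z_p,1,z_p^{-1}$ be the eigenvalues of $Z_p$. The functions $U(\ell,Z)=\prod_pU_{v_p(\ell)}(z_p)$ are irreducible characters, and hence orthonormal. By Deligne's theorem, each eigenform $f$ gives a conjugacy class $Z_f$ with $U(\ell,Z_f)=\lambda_f(\ell^2)$. For $\Re s\ge2$ put
\[
L(s,\Pi,Z)=\prod_p\prod_{i=1}^3\det\big(1-\alpha_i(p)p^{-s}Z_p\big)^{-1}=\sum_n\frac{a_\Pi(n,Z)}{n^s}.
\]
The proof of Proposition \ref{prop1} shows that
\begin{equation}\label{Dmean}
\mathbb{E}\big[L(s,\Pi,Z)U(\ell,Z)\big]=D_\Pi(s,\ell),
\end{equation}
and that $a_\Pi(n,Z)$ is a linear combination of the $U(\ell,Z)$ with $\ell\mid n$.

For $p\nmid N$, unitarity implies that at most one of the $\alpha_i(p)$ has modulus greater than $1$. Hence $\max_i|\alpha_i(p)|\le|\lambda_\Pi(p)|+2$, and Rankin--Selberg theory gives
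\begin{equation}\label{RSbound}
\sum_p\max_i|\alpha_i(p)|^2p^{-1-\varepsilon}<\infty.
\end{equation}

Let $\sigma=(\sigma_1,\ldots,\sigma_q)$ be a tuple of representations satisfying our assumptions on $\Pi$, and let
\[
\mathcal{P}(\sigma)=\{(i,j):1\le i\le j\le q,\ \sigma_i\cong\tilde\sigma_j\}.
\]

\begin{lemma}\label{euler}
For $\Re u_i\ge 3/2$ we have
\[
\mathbb{E}\prod_{i=1}^qL(1/2+u_i,\sigma_i,Z)=H_\sigma(u)\prod_{(i,j)\in\mathcal{P}(\sigma)}\frac1{u_i+u_j},
\]
where $H_\sigma$ is holomorphic in $\Re u_i>-1/30$ and of polynomial growth when the real parts are bounded. If the $\sigma_i$ can be grouped into pairs of mutually contragredient representations, then $H_\sigma(0)\neq0$.
\end{lemma}

\textbf{Proof.} Fix $p$, and let $x_1,\ldots,x_{3q}$ be the local parameters of the $\sigma_i$ at $p$, each multiplied by the corresponding $p^{-1/2-u_i}$. Put $M_p=\max_a|x_a|$, so that $M_p\le p^{-1/7+1/30}$ in the stated region. The expectation is an Euler product with factors
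\[
E_p=\int_{\SO(3)}\prod_a\det(1-x_aZ_p)^{-1}dZ_p=1+\sum_{a\le b}x_ax_b+O(M_p^3).
\]
Hence $E_p\prod_{a\le b}(1-x_ax_b)=1+O(M_p^3)$. By \eqref{KS} and \eqref{RSbound}, the sum $\sum_pM_p^3$ converges uniformly in the stated region.

Up to finitely many Euler factors, which are holomorphic, bounded and non-zero in this region, the product $\prod_p\prod_{a\le b}(1-x_ax_b)^{-1}$ equals
\[
\prod_iL^S(1+2u_i,\sigma_i,\sym)\prod_{i<j}L^S(1+u_i+u_j,\sigma_i\times\sigma_j)
\]
for a large finite set $S$. The first claim now follows from Lemma \ref{sym2} and the properties of Rankin--Selberg $L$-functions \cite{Co}. None of these $L$-functions vanishes at $1$. Under the additional hypothesis, $E_p$ at $u=0$ is the integral of a positive function, which proves the second claim. \qed

\subsection{Short Dirichlet polynomials}

Fix $0<\eta\le1/(30q)$ and put $x=K^\eta$. Fix an integer $B$ that is sufficiently large in terms of the growth of the finitely many functions $H_\sigma$ that occur below. We define
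\[
\mathcal{A}_\Pi(Z)=\sum_{n\le x}\frac{a_\Pi(n,Z)}{\sqrt n}\Big(1-\frac{\log n}{\log x}\Big)^B=\int_{(2)}L(1/2+u,\Pi,Z)\,d\mu(u),
\]
where
\[
d\mu(u)=\frac{B!\,x^u}{(\log x)^Bu^{B+1}}\frac{du}{2\pi i}.
\]
We regard $\mathcal{A}_\Pi$ as a function of $f$ by taking $Z=Z_f$. Note that $\mathcal{A}_\Pi\ll x$ and $\mathcal{A}_{\tilde\Pi}=\overline{\mathcal{A}_\Pi}$.

\begin{lemma}\label{corr}
{\rm (a)} We have $\langle\mathcal{A}_{\sigma_1}\cdots\mathcal{A}_{\sigma_q}\rangle\ll K(\log K)^{|\mathcal{P}(\sigma)|}$.

{\rm (b)} Let $\sigma'=(\tilde\sigma_1,\sigma_2,\ldots,\sigma_q)$, and let $\epsilon_k$ be the number attached to $\sigma_1$. Then
\begin{multline*}
\big\langle L(1/2,\sigma_1\times\sym f)\mathcal{A}_{\sigma_2}\cdots\mathcal{A}_{\sigma_q}\big\rangle\\
=\sum_{k\text{ \rm even}}h\Big(\frac kK\Big)\big(\mathcal{J}_k(\sigma)+\epsilon_k\mathcal{J}_k(\sigma')\big)+O(K^{3/4}),
\end{multline*}
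where, uniformly for $k\in[K,2K]$ and with a constant $\mathfrak{c}_\sigma>0$,
\[
\mathcal{J}_k(\sigma)=\big(\mathfrak{c}_\sigma H_\sigma(0)+o(1)\big)(\log x)^{|\mathcal{P}(\sigma)|}.
\]
\end{lemma}

\textbf{Proof.} By the Clebsch--Gordan rule, the product of the $\mathcal{A}_{\sigma_i}$ in either part has the form $\sum_{\ell\le x^q}c_\ell U(\ell,Z)$. By orthonormality $c_\ell\ll x^q$.

(a) By \eqref{pet} and \eqref{Jsmall} the average is $\ll K|c_1|+1$, and $c_1$ is the expectation of the product. We write $c_1$ as a $q$-fold integral, apply Lemma \ref{euler}, move the contours to $\Re u_i=1/\log x$ and estimate trivially.

(b) We apply Theorem \ref{thm1} for each $\ell$. The error terms add up to $O(x^{13q/2}K^{1/2+\varepsilon})=O(K^{3/4})$. Since $\overline{R_k(\sigma_1,\ell)}=R_k(\tilde\sigma_1,\ell)$, we obtain the stated formula with $\mathcal{J}_k(\sigma)=\sum_\ell c_\ell R_k(\sigma_1,\ell)$. By \eqref{Dmean} and Lemma \ref{euler},
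\[
\sum_\ell c_\ell D_{\sigma_1}(1/2+u_1,\ell)=\int\cdots\int H_\sigma(u)\prod_{(i,j)\in\mathcal{P}(\sigma)}\frac1{u_i+u_j}\,d\mu(u_2)\cdots d\mu(u_q).
\]
We move the contours to $\Re u_i=1/\log x$. The identity then continues meromorphically to $\Re u_1>-1/\log x$, and we compute the residue at $u_1=0$ on the circle $|u_1|=1/(2\log x)$.

Now put $u_i=y_i/\log x$. By Stirling's formula, $\gamma_k(1/2+u_1)/\gamma_k(1/2)$ tends to $e^{3y_1/\eta}$ uniformly. Dominated convergence gives the asymptotic formula for $\mathcal{J}_k(\sigma)$ with
\[
\mathfrak{c}_\sigma=\oint_{|y_1|=1/2}\int_{(1)}\cdots\int_{(1)}\frac{e^{3y_1/\eta}}{y_1}\prod_{(i,j)\in\mathcal{P}(\sigma)}\frac1{y_i+y_j}\prod_{i=2}^q\frac{B!\,e^{y_i}}{y_i^{B+1}}\,\frac{dy_q\cdots dy_1}{(2\pi i)^q}.
\]

To see that $\mathfrak{c}_\sigma>0$, write $(y_i+y_j)^{-1}=\int_0^\infty e^{-t_{ij}(y_i+y_j)}dt_{ij}$ for each $(i,j)\neq(1,1)$ in $\mathcal{P}(\sigma)$. Define $T_i\ge0$ by $\sum t_{ij}(y_i+y_j)=\sum_iT_iy_i$. For $i\ge2$ the $y_i$-integral equals $\max(1-T_i,0)^B$. This confines the $t_{ij}$ to a bounded set, on which $T_1\le q-1<3/\eta$. The $y_1$-integral equals $(3/\eta-T_1)/2$ if $(1,1)\in\mathcal{P}(\sigma)$, and it equals $1$ otherwise. So the integrand in the $t_{ij}$ is non-negative, and it is positive near the origin. \qed

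\subsection{The applications}

\textbf{Proof} of Corollary \ref{cor4}. Let $q=2r$, and let $\sigma$ consist of $r$ copies of $\Pi$ followed by $r$ copies of $\tilde\Pi$. Then $H_\sigma(0)\neq0$. Put $\rho=|\mathcal{P}(\sigma)|$. If $\Pi\not\cong\tilde\Pi$, then $\rho=r^2$ and $|\mathcal{P}(\sigma')|=r^2-1$. If $\Pi\cong\tilde\Pi$, then $\rho=r(2r+1)$, $\sigma'=\sigma$ and $\epsilon_k=1$. In both cases Lemma \ref{corr} gives
\begin{equation}\label{S1}
S_1:=\big|\big\langle L(1/2,\Pi\times\sym f)\mathcal{A}_\Pi^{r-1}\overline{\mathcal{A}_\Pi}^{\,r}\big\rangle\big|\asymp K(\log K)^\rho
\end{equation}
and $S_2:=\langle|\mathcal{A}_\Pi|^{2r}\rangle\ll K(\log K)^\rho$. By H\"older's inequality, the $2r$-th moment is at least $S_1^{2r}/S_2^{2r-1}\gg K(\log K)^\rho$. \qed

\medskip

\textbf{Proof} of Corollary \ref{cor2}. By \eqref{RSbound} and Deligne's bound, the Euler product of $L(s,\Pi\times\sym f)$ is bounded on $\Re s=1+\varepsilon$, uniformly in $f$. Lemma \ref{FE} therefore gives the convexity bound $L(1/2,\Pi\times\sym f)\ll K^{3/2+\varepsilon}$. We also have $w_f\ll K^{-1+\varepsilon}$ by \cite{HL}. So each $f$ contributes $O(K^{1/2+\eta+\varepsilon})$ to \eqref{S1} with $r=1$, and at least $\gg K^{1/2-\eta-\varepsilon}$ terms are non-zero. Since $\eta$ can be taken arbitrarily small, the corollary follows. \qed

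\medskip

\textbf{Proof} of Corollary \ref{cor3}. Let $\delta_i=1$ if $\Pi_i$ is self-dual and $\delta_i=0$ otherwise. Consider the $r\times r$ matrix with entries
\[
\frac{\big\langle L(1/2,\Pi_i\times\sym f)\overline{\mathcal{A}_{\Pi_j}}\big\rangle}{K(\log K)^{1+\delta_i+\delta_j}}.
\]
By \eqref{S1} for the second moment, its diagonal entries have modulus $\asymp1$. For $i\neq j$, both $\mathcal{P}(\Pi_i,\tilde\Pi_j)$ and $\mathcal{P}(\tilde\Pi_i,\tilde\Pi_j)$ have $\delta_i+\delta_j$ elements, so by Lemma \ref{corr}(b) the $(i,j)$ entry is $O(1/\log K)$. Hence the matrix is invertible for large $K$. A linear relation between the functions $f\mapsto L(1/2,\Pi_i\times\sym f)$ would give a linear relation between its rows. \qed

\end{document}
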